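\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\wH}{\omega_{\mathcal H}}
\newcommand{\dH}{d_{\mathcal H}}
\newcommand{\ii}{\sqrt{-1}\,}

\begin{document}
\title{Conformal K\"ahler Finsler Metrics via Integration by Parts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the Chen--Shen--Zhao characterization of globally conformal K\"ahler Finsler metrics on compact manifolds. It consists of one integration by parts in a tangent space, one scalar Poisson equation, and Stokes' theorem on the base. The first of these steps also shortens the proofs of their results on total curvatures and on a Yamabe type problem.
\end{abstract}

\section{Introduction}

A conformal class is a natural place to look for a distinguished metric. In Riemannian geometry this leads to the Yamabe problem. In Hermitian geometry one asks first whether the class contains a K\"ahler metric, and I. Vaisman \cite{Vai} showed that on a compact K\"ahler manifold this is a local question. B. Chen, Y. Shen and L. Zhao \cite{CSZ} studied both problems for complex Finsler metrics. This paper gives simpler proofs of their theorems. Throughout, $M$ is a compact connected complex manifold of dimension $n\ge2$, $G$ is a complex Finsler metric on $M$, and $[G]$ is its volume preserved conformal class.

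Our main goal concerns the K\"ahler Finsler metrics in $[G]$, in the sense of M. Abate and G. Patrizio \cite{AP}. Let $\theta$ be the horizontal torsion of $G$ and $\vartheta$ its trace (see \S2).

\begin{thm}[\cite{CSZ}]\label{T1}
Two K\"ahler Finsler metrics in $[G]$ coincide.
\end{thm}

The main theorem is the existence criterion.

\begin{thm}[\cite{CSZ}]\label{T2}
Suppose that $M$ carries some K\"ahler Finsler metric. Then $[G]$ contains a K\"ahler Finsler metric if and only if

\noindent $(i)$ $\theta^i_{jk}=\frac1{n-1}(\vartheta_j\delta^i_k-\vartheta_k\delta^i_j)$, that is, $\theta$ is reducible, and

\noindent $(ii)$ $d(\vartheta+\bar\vartheta)=0$.
\end{thm}

The proof in \cite{CSZ}, the only one we know of, works on the projectivized tangent bundle. It obtains T. Aikou's theorem that $M$ is K\"ahler from the splitting of $\partial\bar\partial\log G$ and the fibre integration of forms. It glues local conformal factors by a uniqueness theorem and applies the $\partial\bar\partial$-lemma. It then carries out Vaisman's computation on the bundle, using a divergence formula of C. Zhong and T. Zhong \cite{ZZ}.

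We assume none of these results. We average over each tangent space against a compactly supported weight, and one integration by parts in $\mathbb C^n$ shows that this average turns $\dH$ into $d$ (Lemma \ref{L3}). The lemma applies to the given K\"ahler Finsler metric and to $G$ alike, so it removes all the Finsler geometry at once. What remains needs only the scalar Laplacian, with no Hodge theory of forms (Lemma \ref{L4}).

Several of the ideas are older. Averaging a complex Finsler metric goes back to Aikou \cite{Ai}, and our averaged form is a constant multiple of the one in \cite[Theorem 3.2]{CSZ}. Lemma \ref{L3} is an elementary fibrewise relative of the formula in \cite{ZZ}. Lemma \ref{L4} is Vaisman's theorem in the balanced form of D. Angella and L. Ugarte \cite{AU}. Its last step is Vaisman's, and its first step is the classical Hodge--Riemann identity. Recently, X. Ge and X. Zhou \cite{GZ} and J. Li and C. Qiu \cite{LQ} proved that K\"ahler Finsler metrics are Berwald, which gives another route to Aikou's theorem. X. Ge \cite{Ge} extended that theorem to weakly K\"ahler metrics. These results are not needed here.

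Our second goal is to derive the remaining theorems of \cite{CSZ} from the same lemma. Let $\mathcal K=\int_M\kappa\,d\mu_M$ and $\mathcal R=\int_M\rho\,d\mu_M$ be the total holomorphic curvature and the total holomorphic Ricci curvature. Let $\lambda_1^h$ and $\lambda_1^g$ be the first eigenvalues of the induced Hermitian metrics $h$ and $g$ (see \S5).

\begin{thm}[\cite{CSZ}]\label{T3}
A K\"ahler Finsler metric $G$ is critical for $\mathcal K$ on $[G]$ exactly when $\kappa$ is constant, and it is then stable exactly when $\kappa\le\lambda_1^h$. The same holds for $\mathcal R$, with $\rho$ and $\lambda_1^g$ in place of $\kappa$ and $\lambda_1^h$.
\end{thm}

The last result involves the $\vartheta$-mean Ricci curvature $\rho_\vartheta$, two conformal invariants $Y(G)$ and $C(G)$, and the best Sobolev constant $\sigma_{2n}$ of $\mathbb R^{2n}$ (see \S5 and \S6).

\begin{thm}[\cite{CSZ}]\label{T4}
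Every $G$ satisfies $Y(G)C(G)\le\frac{\sigma_{2n}}{2n-2}$. When the inequality is strict, some metric in $[G]$ has constant $\rho_\vartheta$.
\end{thm}

We fix the notation in \S2 and introduce the average in \S3. Theorems \ref{T1} and \ref{T2} are proved in \S4, independently of the later sections. Theorem \ref{T3} is proved in \S5 and Theorem \ref{T4} in \S6.

\section{Complex Finsler metrics}

Let $\tilde M$ be the holomorphic tangent bundle $T'M$ without its zero section, with coordinates $(z^i,v^i)$. Put $\partial_i=\partial/\partial z^i$ and $\dot\partial_i=\partial/\partial v^i$. Subscripts on $G$ denote derivatives in $v,\bar v$, and subscripts on functions on $M$ denote derivatives in $z,\bar z$.

A \emph{complex Finsler metric} is a smooth function $G>0$ on $\tilde M$ such that $G(z,\lambda v)=|\lambda|^2G(z,v)$ for $\lambda\in\mathbb C^*$ and $(G_{i\bar j})$ is positive definite. Let $(G^{i\bar j})$ be the inverse matrix and $D=\det(G_{i\bar j})$. Put
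\[
N^i_k=G^{i\bar l}\partial_kG_{\bar l},\qquad
\delta_k=\partial_k-N^i_k\dot\partial_i,\qquad
\Gamma^i_{j,k}=G^{i\bar l}\delta_kG_{j\bar l},
\]
and let $\delta_{\bar k}$ be the conjugate of $\delta_k$. The \emph{horizontal torsion} and the \emph{mean horizontal torsion} are
\[
\theta^i_{jk}=\Gamma^i_{k,j}-\Gamma^i_{j,k},\qquad
\vartheta=\vartheta_jdz^j=\theta^l_{jl}\,dz^j .
\]

A \emph{horizontal form} is a combination of the $dz^I\wedge d\bar z^J$ with coefficients depending on $(z,v)$. On such forms $\dH=dz^k\wedge\delta_k+d\bar z^k\wedge\delta_{\bar k}$. The fundamental form $\wH=\ii G_{i\bar j}dz^i\wedge d\bar z^j$ satisfies
\begin{equation}\label{dw}
\dH\wH=\tfrac{\sqrt{-1}}2\,\theta^l_{ki}G_{l\bar j}\,dz^k\wedge dz^i\wedge d\bar z^j+\text{its conjugate}.
\end{equation}
The metric is \emph{K\"ahler} if $\dH\wH=0$, or equivalently if $\theta=0$.

The definition of $N$ reads $\partial_kG_{\bar l}=N^i_kG_{i\bar l}$. Contracting this with $\bar v^l$, and differentiating it in $v^j$, we get respectively
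\begin{equation}\label{basic}
\delta_kG=0,\qquad \Gamma^i_{j,k}=\dot\partial_jN^i_k .
\end{equation}
Let $\hat G=e^fG$ with $f\in C^\infty(M,\mathbb R)$. Since $G_{\bar l}=G_{i\bar l}v^i$, we have $\hat N^i_k=N^i_k+f_kv^i$. Hence (\ref{basic}) gives
\begin{equation}\label{conf}
\hat\theta^i_{jk}=\theta^i_{jk}+f_j\delta^i_k-f_k\delta^i_j,\qquad
\hat\vartheta=\vartheta+(n-1)\partial f .
\end{equation}

Write $dz=\prod_j\ii dz^j\wedge d\bar z^j$, and define $dv$ in the same way. On $\mathbb P_z=\mathbb P(T'_zM)$ put $\omega_z=\ii(\log G)_{i\bar j}dv^i\wedge d\bar v^j$ and $d\sigma_z=\omega_z^{n-1}/(n-1)!$. The \emph{induced volume form} is $d\mu_M=\big(\int_{\mathbb P_z}D\,d\sigma_z\big)dz$. A conformal change leaves $d\sigma_z$ fixed, so $d\hat\mu_M=e^{nf}d\mu_M$. The class $[G]$ consists of the metrics $e^fG$ with the same total volume as $G$. In particular, each $e^fG$ has exactly one constant multiple in $[G]$.

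\section{Integrations on the tangent spaces}

Fix $\chi\in C_c^\infty(0,\infty)$ with $\chi\ge0$, normalized for later use by $2\pi\int_0^\infty\chi(r)r^{n-1}dr=1$. For a smooth function $F$ of $(z,v)$, define its \emph{average}
\[
\av F(z)=\int_{T'_zM}F\,\chi(G)\,D\,dv .
\]
The measure $D\,dv$ does not depend on the coordinates. Locally uniformly in $z$, the integrand is supported in a compact subset of $\mathbb C^n\setminus\{0\}$, so we may differentiate under the integral sign. The transition matrices of the $dz^i$ depend only on $z$. Therefore averaging the coefficients of a horizontal form $\Phi$ gives a form $\av\Phi$ on $M$.

\begin{lem}\label{L3}
We have $\partial_k\av F=\av{\delta_kF}$ and $\partial_{\bar k}\av F=\av{\delta_{\bar k}F}$. Hence $d\av\Phi=\av{\dH\Phi}$ for every horizontal form $\Phi$.
\end{lem}

\begin{proof}
Put $W=\chi(G)D$. The formula for the derivative of a determinant gives $\delta_kD=\Gamma^j_{j,k}D$. So $\delta_kW=W\dot\partial_jN^j_k$ by (\ref{basic}), and therefore
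\[
\partial_k(FW)=(\delta_kF)\,W+\dot\partial_j\big(N^j_kFW\big).
\]
Integrate over $v\in\mathbb C^n$. The last term is a derivative of a compactly supported function, so its integral is zero. The second identity follows by conjugation.
\end{proof}

\section{Conformal K\"ahler metrics}

We begin with uniqueness.

\begin{proof}[Proof of Theorem \ref{T1}]
If a metric and its multiple by $e^f$ are both K\"ahler, then $\partial f=0$ by (\ref{conf}). Thus the real function $f$ is constant, and equality of the volumes gives $f=0$.
\end{proof}

For existence we use one analytic fact: on a compact connected Riemannian manifold, $\Delta f=u$ has a smooth solution whenever $u$ is smooth with integral zero. For a K\"ahler form $\omega_0$, the form $\ii\partial\bar\partial f\wedge\omega_0^{n-1}$ is a nonzero constant multiple of $(\Delta f)\,\omega_0^n$. So every real top-degree form with integral zero equals $\ii\partial\bar\partial f\wedge\omega_0^{n-1}$ for some real $f$.

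Call a real $(n-1,n-1)$-form $\Omega$ \emph{positive} if $\ii\beta\wedge\bar\beta\wedge\Omega>0$ for every nonzero $(1,0)$-covector $\beta$.

\begin{lem}[cf. \cite{Vai,AU}]\label{L4}
Suppose that $M$ has a K\"ahler form $\omega_0$. Let $\varphi$ be a closed real $1$-form with $d\Omega=\varphi\wedge\Omega$ for some positive $(n-1,n-1)$-form $\Omega$. Then $\varphi$ is exact.
\end{lem}

\begin{proof}
Write $\varphi=\alpha+\bar\alpha$ with $\alpha$ of type $(1,0)$. Since $d\varphi=0$, the form $\ii d\alpha$ is real and of type $(1,1)$. By Stokes' theorem $\int_Md\alpha\wedge\omega_0^{n-1}=0$. So we can choose a real $f$ such that, with $\beta=\alpha-\partial f$, the real $(1,1)$-form
\[
\eta=\ii d\beta=\ii d\alpha+\ii\partial\bar\partial f
\]
satisfies $\eta\wedge\omega_0^{n-1}=0$. The eigenvalues $\lambda_j$ of $\eta$ with respect to $\omega_0$ then have sum zero, and hence
\[
n(n-1)\,\eta^2\wedge\omega_0^{n-2}=\sum_{j\ne k}\lambda_j\lambda_k\;\omega_0^n=-\sum_j\lambda_j^2\;\omega_0^n .
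\]
The left side is exact, so its integral vanishes. Thus $\eta=0$, that is, $d\beta=0$. As $d(e^{-f}\Omega)=(\beta+\bar\beta)\wedge e^{-f}\Omega$, Stokes' theorem now gives
\[
0=\int_Md\big(\ii\beta\wedge e^{-f}\Omega\big)=-\int_Me^{-f}\ii\beta\wedge\bar\beta\wedge\Omega .
\]
By positivity $\beta=0$, and so $\varphi=df$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
If $e^fG$ is K\"ahler, then (\ref{conf}) gives
\begin{equation}\label{goal}
\theta^i_{jk}=f_k\delta^i_j-f_j\delta^i_k,\qquad \vartheta=-(n-1)\partial f,
\end{equation}
which implies $(i)$ and $(ii)$.

Conversely, assume $(i)$ and $(ii)$, and put $\varphi=\vartheta+\bar\vartheta$. The coefficients of $dv^l\wedge dz^k$ and $d\bar v^l\wedge dz^k$ in $d\varphi$ are $\dot\partial_l\vartheta_k$ and $\dot\partial_{\bar l}\vartheta_k$. They vanish by $(ii)$, so $\varphi$ is a closed real $1$-form on $M$. By $(i)$ and (\ref{dw}),
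\[
\dH\wH=\tfrac1{n-1}\,\varphi\wedge\wH .
\]
The $(1,1)$-form $\omega=\av{\wH}$ is positive definite, being an average of positive definite forms. By Lemma \ref{L3} it satisfies $d\omega=\frac1{n-1}\varphi\wedge\omega$. The same construction, applied to the given K\"ahler Finsler metric, yields a positive definite form $\omega_0$ with $d\omega_0=0$.

Lemma \ref{L4} with $\Omega=\omega^{n-1}$ now gives $\varphi=-(n-1)df$ for some real $f$. Together with $(i)$ this is (\ref{goal}), so $e^fG$ is K\"ahler by (\ref{conf}). A constant multiple of it lies in $[G]$.
\end{proof}

\section{Total holomorphic and Ricci curvatures}

In this section the two functionals are computed together, and exactly, on the whole conformal class. We first compare our average with the one used in \cite{CSZ}.

\begin{lem}\label{L5}
If $F(z,\lambda v)=F(z,v)$ for all $\lambda\in\mathbb C^*$, then $\av F=\int_{\mathbb P_z}F\,d\sigma_z$.
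\end{lem}

\begin{proof}
On a fixed tangent space we have $D\,dv=(\ii\partial\bar\partial G)^n/n!$ and
$\ii\partial\bar\partial G=G(\omega_z+\ii\partial\log G\wedge\bar\partial\log G)$.
In the coordinates $v=\lambda(w,1)$, the form $\omega_z$ involves only $w$, and $\partial\log G\equiv d\lambda/\lambda$ modulo the $dw^j$. Hence
$D\,dv=G^n\,d\sigma_z\wedge\ii|\lambda|^{-2}d\lambda\wedge d\bar\lambda$.
Integrating first in $\lambda$, with $r=G$, produces the factor $2\pi\int_0^\infty\chi(r)r^{n-1}dr=1$.
\end{proof}

In particular $d\mu_M=m\,dz$, where $m=\av D$. The Kobayashi curvature is given by
\[
K_{i\bar j}=-\partial_i\partial_{\bar j}G+G^{k\bar l}(\partial_iG_{\bar l})(\partial_{\bar j}G_k).
\]
Let $A^{i\bar j}$ stand for either $v^i\bar v^j/G$ or $G^{i\bar j}$. Then $A^{i\bar j}K_{i\bar j}/G$ is the holomorphic curvature or the holomorphic Ricci curvature, respectively. Define
\begin{gather*}
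s=\frac1m\av{DA^{i\bar j}K_{i\bar j}/G},\qquad
b^{i\bar j}=\frac2m\av{DA^{i\bar j}},\qquad
\mathcal S(G)=\int_Ms\,d\mu_M,\\
s_\vartheta=s-\frac1{(n-1)m}\,\mathrm{Re}\,\av{DA^{i\bar j}(\vartheta_i\bar\vartheta_j+\delta_{\bar j}\vartheta_i)} .
\end{gather*}
By Lemma \ref{L5}, the quadruple $(s,s_\vartheta,b,\mathcal S)$ is $(\kappa,\kappa_\vartheta,h,\mathcal K)$ of \cite{CSZ} in the first case, and $(\rho,\rho_\vartheta,g,\mathcal R)$ in the second. Let $\lambda_1^b$ be the infimum of $\int_Mb^{i\bar j}\xi_i\xi_{\bar j}\,d\mu_M\big/\int_M\xi^2d\mu_M$ over smooth real $\xi\ne0$ with $\int_M\xi\,d\mu_M=0$.

\begin{lem}\label{L6}
For every smooth $\phi>0$,
\[
\mathcal S\big(\phi^{\frac2{n-1}}G\big)=E(\phi):=\int_M\Big(\frac2{n-1}b^{i\bar j}\phi_i\phi_{\bar j}+s_\vartheta\phi^2\Big)d\mu_M .
\]
\end{lem}

\begin{proof}
In both cases $\delta_kA^{i\bar j}=-\Gamma^i_{l,k}A^{l\bar j}$. For $G^{i\bar j}$ this is the derivative of an inverse matrix. For $v^i\bar v^j/G$ it follows from (\ref{basic}) and the Euler identity $N^i_k=v^l\dot\partial_lN^i_k$. Since $\delta_kD=\Gamma^l_{l,k}D$, we get
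\[
\delta_i(DA^{i\bar j})=\vartheta_iDA^{i\bar j},\qquad
\delta_{\bar j}(DA^{i\bar j})=\bar\vartheta_jDA^{i\bar j},
\]
the second by conjugation. Put $a^{i\bar j}=\av{DA^{i\bar j}}$. Two applications of Lemma \ref{L3} give
\[
\partial_{\bar j}\partial_ia^{i\bar j}=\av{DA^{i\bar j}(\vartheta_i\bar\vartheta_j+\delta_{\bar j}\vartheta_i)}=(n-1)\,m\,(s-s_\vartheta),
\]
where we use that the left side is real. Consequently
\begin{equation}\label{parts}
\int_Ma^{i\bar j}u_{i\bar j}\,dz=(n-1)\int_M(s-s_\vartheta)\,u\,d\mu_M
\end{equation}
for $u$ supported in a chart, and then for all smooth $u$ by a partition of unity.

For $\hat G=e^fG$, the product rule together with $G^{k\bar l}G_{\bar l}=v^k$ and $v^kG_k=G$ gives $\hat K_{i\bar j}=e^f(K_{i\bar j}-f_{i\bar j}G)$. Also $\hat A=e^{-f}A$ and $\hat D=e^{nf}D$, while $d\sigma_z$ is unchanged. So
\[
\hat s\,d\hat\mu_M=e^{(n-1)f}\big(ms-a^{i\bar j}f_{i\bar j}\big)dz .
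\]
Take $e^{(n-1)f}=\phi^2$, so that $(n-1)\phi^2f_{i\bar j}=(\phi^2)_{i\bar j}-4\phi_i\phi_{\bar j}$. Integrating and applying (\ref{parts}) to $u=\phi^2$ gives the result.
\end{proof}

Put $p=\frac{2n}{n-1}$. The metric $\phi^{\frac2{n-1}}G$ has volume $\int_M\phi^pd\mu_M$. A critical metric is called \emph{stable} if the second variation in $[G]$ is nonnegative.

\begin{thm}\label{T5}
A metric $G$ is critical for $\mathcal S$ on $[G]$ if and only if $s_\vartheta$ is constant. In that case it is stable if and only if $s_\vartheta\le\lambda_1^b$.
\end{thm}

\begin{proof}
Let $\phi_t$ describe a curve in $[G]$ with $\phi_0=1$, and let $\xi$ and $\zeta$ be its first and second derivatives at $t=0$. The volume constraint gives
\[
\int_M\xi\,d\mu_M=0,\qquad \int_M\big(\zeta+(p-1)\xi^2\big)d\mu_M=0 .
\]
Every $\xi$ of mean zero occurs, as one sees by normalizing $1+t\xi$. By Lemma \ref{L6} the first variation is $2\int_Ms_\vartheta\xi\,d\mu_M$, which proves the first claim. If $s_\vartheta$ is constant, then, since $p-2=\frac2{n-1}$, the second variation is
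\[
2\int_M\Big(\frac2{n-1}b^{i\bar j}\xi_i\xi_{\bar j}+s_\vartheta(\xi^2+\zeta)\Big)d\mu_M
=\frac4{n-1}\int_M\big(b^{i\bar j}\xi_i\xi_{\bar j}-s_\vartheta\xi^2\big)d\mu_M .
\]
This proves the second claim.
\end{proof}

For a K\"ahler Finsler metric $s_\vartheta=s$, so Theorem \ref{T3} follows.

\section{A Yamabe type problem}

In this section $A^{i\bar j}=G^{i\bar j}$. We minimize $E$ directly, by the method of H. Brezis and L. Nirenberg \cite{BN}; the threshold is of the type found by T. Aubin \cite{Au}. Neither subcritical problems nor the extremal functions of the Sobolev inequality are needed.

As in \cite[\S7]{CSZ}, regard $g$ as the Riemannian metric with $|dw|^2=4g^{i\bar j}w_iw_{\bar j}$ for real $w$. Let $d\mu_g$ be its Riemannian volume form and $\tau=d\mu_M/d\mu_g$. All $L^q$ norms on $M$ refer to $d\mu_M$. Then
\[
E(w)=Q(w)+\int_M\rho_\vartheta w^2d\mu_M,\qquad Q(w)=\frac1{2n-2}\int_M|dw|^2d\mu_M .
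\]
The constants in Theorem \ref{T4} are
\[
Y=Y(G)=\inf_{0<\phi\in C^\infty(M)}\frac{E(\phi)}{\|\phi\|_p^2},\qquad C(G)=\max_M\tau^{-1/n},
\]
and $\sigma_{2n}>0$, the infimum of $\int|dw|^2dx\big/(\int|w|^pdx)^{2/p}$ over nonzero $w\in C_c^\infty(\mathbb R^{2n})$. H\"older's inequality shows that $Y$ is finite. Since $E(|w|)=E(w)$, approximation shows that $Y$ is also the infimum over nonzero $w\in W^{1,2}(M)$. Put
\[
S=\frac{\sigma_{2n}}{(2n-2)\,C(G)}=\frac{\sigma_{2n}}{2n-2}\min_M\tau^{1/n}.
\]

\begin{lem}\label{L7}
We have $Y\le S$. Moreover, for each $0<S'<S$ there is a constant $c$ such that
\begin{equation}\label{sob}
S'\|w\|_p^2\le Q(w)+c\|w\|_2^2\qquad\text{for all }w\in W^{1,2}(M).
\end{equation}
\end{lem}

\begin{proof}
Near $x\in M$, choose real coordinates in which $g$ is Euclidean at $x$, and consider $w$ supported in the ball of radius $r$ about $x$. Since $1-\frac2p=\frac1n$, the quotient $Q(w)/\|w\|_p^2$ is $(1+o(1))\frac{\tau(x)^{1/n}}{2n-2}$ times the Euclidean Sobolev quotient of $w$, uniformly in $w$ as $r\to0$. The Euclidean quotient is invariant under dilations, so its infimum on every ball is $\sigma_{2n}$. Also $\|w\|_2^2=o(1)\|w\|_p^2$ by H\"older's inequality. Taking for $x$ a minimum point of $\tau$, we get $Y\le S$.

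The same comparison gives a finite cover of $M$ by balls in which $S'\|w\|_p^2\le Q(w)$ for compactly supported $w$. Choose smooth $\eta_l$ subordinate to this cover with $\sum\eta_l^2=1$. The triangle inequality in $L^{p/2}$ and the identity $\sum\eta_ld\eta_l=0$ give
\[
S'\|w\|_p^2\le S'\sum_l\|\eta_lw\|_p^2\le\sum_lQ(\eta_lw)
=Q(w)+\frac1{2n-2}\int_Mw^2\sum_l|d\eta_l|^2d\mu_M .\qedhere
\]
\end{proof}

We also use the Brezis--Lieb lemma \cite{BL}: if $\phi_j$ is bounded in $L^p$ and $\phi_j\to\phi$ almost everywhere, then $\|\phi_j\|_p^p-\|\phi_j-\phi\|_p^p\to\|\phi\|_p^p$.

\begin{proof}[Proof of Theorem \ref{T4}]
The inequality in the theorem is $Y\le S$. Assume $Y<S$, and take $\phi_j>0$ with $\|\phi_j\|_p=1$ and $E(\phi_j)\to Y$. This sequence is bounded in $W^{1,2}$. After passing to a subsequence, $\phi_j\to\phi\ge0$ weakly in $W^{1,2}$, strongly in $L^2$, and almost everywhere. Put $t=\|\phi\|_p^p\in[0,1]$. Then
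\[
E(\phi_j)=E(\phi)+Q(\phi_j-\phi)+o(1),\qquad \|\phi_j-\phi\|_p^p\to1-t .
\]
Applying (\ref{sob}) to $\phi_j-\phi$ and letting $S'\to S$, we obtain
\[
Y\ge E(\phi)+S(1-t)^{2/p}\ge Yt^{2/p}+S(1-t^{2/p}).
\]
Since $Y<S$, this forces $t=1$ and $E(\phi)=Y$. Thus $\phi$ is a minimizer, and
\[
\frac1{2n-2}\int_Mg(d\phi,d\psi)\,d\mu_M=\int_MV\phi\psi\,d\mu_M,\qquad V=Y\phi^{p-2}-\rho_\vartheta\in L^n,
\]
for all $\psi\in W^{1,2}$.

Regularity follows from the argument of H. Brezis and T. Kato \cite{BK}, which we recall. Suppose $\phi\in L^{2q}$ with $q\ge1$. For $L>0$ put $u=\phi\min(\phi,L)^{q-1}$ and $\psi=\phi\min(\phi,L)^{2q-2}$. Then $|du|^2\le q\,g(d\phi,d\psi)$ and $\phi\psi=u^2$, so $Q(u)\le q\int_M|V|u^2d\mu_M$. By (\ref{sob}) and H\"older's inequality, for every $T>0$,
\[
\tfrac S2\|u\|_p^2\le(c+qT)\|\phi\|_{2q}^{2q}+q\,\|V1_{\{|V|>T\}}\|_n\,\|u\|_p^2 .
\]
Fix $T$ so large that the last term is absorbed, and let $L\to\infty$. This gives $\phi\in L^{pq}$, and by iteration $\phi\in L^q$ for all finite $q$. The linear $L^q$ and Schauder estimates then give $\phi\in C^2$. The strong maximum principle gives $\phi>0$, and hence $\phi$ is smooth.

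By Lemma \ref{L6}, the constant multiple of $\phi^{\frac2{n-1}}G$ that lies in $[G]$ minimizes $\mathcal R$ on $[G]$. By Theorem \ref{T5}, its $\rho_\vartheta$ is constant.
\end{proof}

\end{document}
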